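# Panov's compensated compactness theorems from one local inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panov proved compensated compactness for quadratic forms under general pseudo-differential constraints, and under second-order constraints whose degeneration subspace varies from equation to equation. His proof constructs $H$-measures on the spectrum of a non-separable algebra. We derive both theorems from an elementary inequality for a single $L^2$ function supported in a small ball. The inequality holds for every bounded measurable symbol, and it gives the conclusion under a weaker sign condition.

## 1. The theorems and earlier work

Throughout, $\Omega\subset\mathbb R^n$ is open, $u_r\rightharpoonup u$ in $L^2_{\rm loc}(\Omega;\mathbb C^N)$, and $U_r=u_r-u$. We consider a Hermitian form $q(x,\lambda)=\langle Q(x)\lambda,\lambda\rangle$ with $Q$ continuous on $\Omega$. The conclusion we want is

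$$
\liminf_{r\to\infty}\int\psi\,q(x,u_r)\,dx\ \ge\ \int\psi\,q(x,u)\,dx
\qquad\text{for all }0\le\psi\in C_c(\Omega).
\tag{LSC}
$$

If $q(x,u_r)\rightharpoonup v$ as measures, (LSC) says that $q(x,u)\le v$, which is the form used in [P14]. If (LSC) holds for both $q$ and $-q$, then $q(x,u_r)\rightharpoonup q(x,u)$.

We write $\hat f(\xi)=\int e^{-2\pi i x\cdot\xi}f(x)\,dx$, and $p(D)$ for the Fourier multiplier with symbol $p$. The norm of $L^2(\mathbb R^n)$ is $\|\cdot\|$. The operator norm of a matrix $T$ is $|T|$, and the Lebesgue measure of a set $E$ is $|E|$. Functions with compact support in $\Omega$ are extended by zero.

### Panov's statements

Let $A$ be the algebra of those $p\in L^\infty(\mathbb R^n)$ for which the commutator $[p(D),\Phi]$ is compact on $L^2$ for every $\Phi\in C_c(\mathbb R^n)$. Let $A_0$ be the ideal of functions with essential limit $0$ at infinity. Let $\mathcal S$ be the set of characters of the commutative unital Banach algebra $A/A_0$. A character $\eta$ is applied to vectors and matrices entry by entry.

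**Theorem A** ([P14, Theorem 4.1]). *For $s=1,\dots,m$, let*

$$
P_sw=\sum_{\alpha=1}^N\sum_{j=1}^J c_{s\alpha j}(x)\,p_{s\alpha j}(D)w_\alpha,
\qquad c_{s\alpha j}\in C(\Omega),\quad p_{s\alpha j}\in A.
$$

*Suppose that $P_s(\varphi u_r)$ is precompact in $L^2_{\rm loc}(\Omega)$ for every $s$ and every $\varphi\in C_c^\infty(\Omega)$. Suppose that $q(x,\lambda)\ge0$ whenever there is $\eta\in\mathcal S$ with*

$$
\sum_{\alpha,j}c_{s\alpha j}(x)\,\eta(p_{s\alpha j})\,\lambda_\alpha=0\qquad(s=1,\dots,m).
\tag{1}
$$

*Then (LSC) holds.*

The second theorem concerns the operators

$$
L_sw=\sum_{\alpha=1}^N\Big(\operatorname{div}(a_{s\alpha}w_\alpha)+\operatorname{div}\operatorname{div}(b_{s\alpha}w_\alpha)\Big),\qquad s=1,\dots,m.
$$

Here the $a_{s\alpha}$ are continuous complex vector fields on $\Omega$, the $b_{s\alpha}$ are continuous complex symmetric matrix fields, and $\operatorname{div}\operatorname{div}b=\sum_{k,l}\partial_k\partial_lb_{kl}$. Put

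$$
X_s=\{\zeta\in\mathbb R^n: b_{s\alpha}(x)\zeta=0\text{ for all }\alpha,x\}.
$$

In any formula with index $s$, we write $\zeta=\zeta'+\zeta''$ with $\zeta'\in X_s$ and $\zeta''\in X_s^\perp$. The dot product is bilinear. For $\zeta\ne0$ set

$$
\rho_s(\zeta)=(|\zeta'|^2+|\zeta''|^4)^{1/2},\qquad
\pi_s(\zeta)=\frac{\zeta'}{\rho_s(\zeta)}+\frac{\zeta''}{\rho_s(\zeta)^{1/2}},\qquad
\pi=(\pi_1,\dots,\pi_m).
$$

The point denoted by $p_{X_s}(\eta)$ in [P14] is $\eta(\pi_s)$.

**Theorem B** ([P14, Theorem 4.2]). *Suppose that each sequence $L_su_r$ is precompact in $H^{-1}_{\rm loc}(\Omega)$. Suppose that $q(x,\lambda)\ge0$ whenever*

$$
\sum_\alpha\big(i\,\theta_s'\cdot a_{s\alpha}(x)-\theta_s''\cdot b_{s\alpha}(x)\theta_s''\big)\lambda_\alpha=0\qquad(s=1,\dots,m)
\tag{2}
$$

*for some $\theta=(\theta_1,\dots,\theta_m)$ of the form $\eta(\pi)$, $\eta\in\mathcal S$. Then (LSC) holds.*

These statements presuppose that $A_0\subset A$ and that the components of $\pi$ belong to $A$. Our estimates use neither fact. For completeness, both are checked in the appendix.

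### Previous proofs

For first-order constraints with constant coefficients, (LSC) is the theorem of Murat and Tartar [M78, T79]. Tartar [T90] and Gérard [G91] treated variable coefficients using $H$-measures (microlocal defect measures). Panov [P11] treated second-order constraints with one common degeneration subspace. Mišur and Mitrović [MM14] obtained anisotropic $L^p$–$L^q$ versions using $H$-distributions.

There are also direct Fourier proofs of weak continuity. Chen and Li [CL19] treat, among other cases, Fourier multiplier constraints on locally compact abelian groups. Li, Su and Zhu [LSZ26] treat smooth pseudo-differential operators with a homogeneous principal symbol, by freezing coefficients and using symbolic calculus. These results do not contain Theorems A and B, where the coefficients are variable and merely continuous and the symbols need not share any homogeneity.

The only proof of Theorems A and B that I know is Panov's. It uses:

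- a representation theorem for positive bilinear functionals on possibly non-metrizable spaces (Lemma 3.1 of [P14]);
- the construction, with Banach limits, of a matrix-valued measure on $\Omega\times\mathcal S$ (Proposition 3.1);
- the Radon–Nikodym density of this measure and its matrix square root (Lemma 3.2 and the proof of Theorem 4.1);
- a localization principle (Theorem 3.1).

### What is new

We replace all four steps by one inequality, Lemma 2 below. It proves a more general theorem, whose statement involves no algebra of symbols.

For a bounded measurable matrix function $M$ on $\mathbb R^n$, define

$$
\mathcal K(M)=\big\{T:\ \{\xi:|M(\xi)-T|<\delta\}\text{ has infinite measure for every }\delta>0\big\}.
$$

**Theorem 1.** *Let $M:\mathbb R^n\to\mathbb C^{m\times d}$ be bounded and measurable, and let $C:\Omega\to\mathbb C^{d\times N}$ be continuous. Suppose that*

$$
\|M(D)(\varphi\,CU_r)\|\to0\qquad\text{for every }\varphi\in C_c^\infty(\Omega),
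\tag{3}
$$

*and that*

$$
q(x,\lambda)\ge0\quad\text{whenever }TC(x)\lambda=0\text{ for some }T\in\mathcal K(M).
\tag{4}
$$

*Then (LSC) holds.*

The ingredients are classical. Penalizing the constraint and applying Plancherel's theorem is Tartar's argument [T79, Theorem 11]. Freezing coefficients under a quadratic partition of unity is the usual proof of Gårding's inequality [G53]. These two ideas are also combined in [LSZ26]. Two observations make the argument short and free it from any regularity of the symbol.

1. With the coefficients placed to the right of the multiplier, as in (3), freezing them requires only that $M$ be bounded.
2. The frequencies at which the penalized inequality fails form a set of finite measure. A function with small support has little energy on such a set, by the elementary uncertainty principle (compare [DS89]). So shrinking the ball both freezes the coefficients and disposes of these frequencies.

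We do not construct Panov's $H$-measures, since the proofs no longer need them.

## 2. Proof of Theorem 1

**Lemma 2.** *Assume (4), and fix $x_0\in\Omega$ and $\varepsilon>0$. There is a constant $k$ such that, for every sufficiently small ball $B$ centred at $x_0$ and every $f\in L^2(\mathbb R^n;\mathbb C^N)$ vanishing outside $B$,*

$$
\int q(x,f)\,dx\ \ge\ -2\varepsilon\|f\|^2-2k\,\|M(D)(Cf)\|^2.
\tag{5}
$$

*Proof.* Write $Q_0=Q(x_0)$, $C_0=C(x_0)$ and $\mu=\sup|M|$. For $k\in\mathbb N$, let

$$
G_k=\{T:\ q(x_0,\lambda)+\varepsilon+k|TC_0\lambda|^2>0\text{ for all unit vectors }\lambda\}.
$$

These sets are open and increase with $k$. They cover $\mathcal K(M)$. Indeed, if $T$ lies in none of them, there are unit vectors $\lambda_k$ with $q(x_0,\lambda_k)+k|TC_0\lambda_k|^2\le-\varepsilon$. A limit point $\lambda$ satisfies $TC_0\lambda=0$ and $q(x_0,\lambda)\le-\varepsilon$, so $T\notin\mathcal K(M)$ by (4).

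Every matrix outside $\mathcal K(M)$ has an open neighbourhood whose preimage under $M$ has finite measure. These neighbourhoods and the $G_k$ cover the compact set $\{|T|\le\mu\}$. A finite subcover gives a $k$ for which

$$
E=\{\xi:M(\xi)\notin G_k\}
$$

has finite measure. For all $\xi$ and $\lambda$ we then have

$$
q(x_0,\lambda)\ \ge\ -\varepsilon|\lambda|^2-k|M(\xi)C_0\lambda|^2-|Q_0|\,\mathbf 1_E(\xi)\,|\lambda|^2.
$$

Take $\lambda=\hat f(\xi)$ and integrate. By Cauchy–Schwarz, $|\hat f(\xi)|^2\le|B|\,\|f\|^2$, so Plancherel's theorem gives

$$
\int q(x_0,f)\,dx\ \ge\ -\big(\varepsilon+|Q_0||E||B|\big)\|f\|^2-k\|M(D)(C_0f)\|^2.
$$

Let $\omega=\sup_B\big(|Q-Q_0|+|C-C_0|\big)$. Then $q(x,f)\ge q(x_0,f)-\omega|f|^2$ and $\|M(D)(C_0f)\|\le\|M(D)(Cf)\|+\mu\omega\|f\|$. Hence

$$
\int q(x,f)\,dx\ \ge\ -\big(\varepsilon+|Q_0||E||B|+\omega+2k\mu^2\omega^2\big)\|f\|^2-2k\|M(D)(Cf)\|^2.
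$$

Neither $k$ nor $E$ depends on $B$, and both $|B|$ and $\omega$ tend to $0$ as $B$ shrinks. This proves (5). ∎

*Proof of Theorem 1.* Fix $\psi$ and replace $q$ by $\psi q$, which still satisfies (4). We have

$$
q(x,u_r)=q(x,u)+2\operatorname{Re}\langle QU_r,u\rangle+q(x,U_r),
$$

and the integral of the middle term tends to $0$ by weak convergence. It remains to show that $\liminf_r\int q(x,U_r)\,dx\ge0$.

Fix an open set $\Omega'$ with $\operatorname{supp}\psi\subset\Omega'\Subset\Omega$, and let $\varepsilon>0$. Cover $\operatorname{supp}\psi$ by finitely many balls $B_j\subset\Omega'$ given by Lemma 2, with constants $k_j$. Choose real $\varphi_j\in C_c^\infty(B_j)$ such that $\sum\varphi_j^2\le1$, with equality on $\operatorname{supp}\psi$. Applying (5) to each $\varphi_jU_r$ gives

$$
\int q(x,U_r)\,dx=\sum_j\int q(x,\varphi_jU_r)\,dx
\ \ge\ -2\varepsilon\|U_r\|_{L^2(\Omega')}^2-2\sum_jk_j\|M(D)(\varphi_jCU_r)\|^2.
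$$

The last sum tends to $0$ by (3), and $U_r$ is bounded in $L^2(\Omega')$. Let $r\to\infty$ and then $\varepsilon\to0$. ∎

## 3. Proofs of Theorems A and B

Panov's sign conditions are phrased in terms of characters, so we first compare them with (4). We use one textbook fact: every proper ideal of a commutative unital complex Banach algebra lies in the kernel of a character [R91, Theorems 11.3 and 11.5].

**Lemma 3.** *If the entries of $M$ belong to $A$, then every $T\in\mathcal K(M)$ equals $\eta(M)$ for some $\eta\in\mathcal S$.*

*Proof.* It suffices to show that the classes of the functions $M_{ij}-T_{ij}$ generate a proper ideal of $A/A_0$. Otherwise

$$
1=\sum_{i,j}g_{ij}\,(M_{ij}-T_{ij})+h\quad\text{a.e.},
$$

with $g_{ij}\in L^\infty$ and $h\in A_0$. For small $\delta$, this forces $|h|\ge\frac12$ a.e. on $\{|M-T|<\delta\}$. That set has infinite measure, which contradicts $h\in A_0$. ∎

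### Proof of Theorem A

Define $C$ and $M$ by

$$
C(x)\lambda=\big(c_{s\alpha j}(x)\lambda_\alpha\big)_{s,\alpha,j},\qquad
\big(M(\xi)z\big)_s=\sum_{\alpha,j}p_{s\alpha j}(\xi)\,z_{s\alpha j}.
$$

Then (1) reads $\eta(M)C(x)\lambda=0$, so Lemma 3 gives (4).

Given $\varphi\in C_c^\infty(\Omega)$, choose $\chi\in C_c(\Omega)$ with $\chi\varphi=\varphi$. Then

$$
\big(M(D)(\varphi CU_r)\big)_s
=\chi P_s(\varphi U_r)+\sum_{\alpha,j}\big[p_{s\alpha j}(D),\chi c_{s\alpha j}\big](\varphi U_{r,\alpha}).
$$

The right side is precompact in $L^2(\mathbb R^n)$: the first term by hypothesis, and the others by the definition of $A$. The left side tends weakly to $0$, and therefore strongly. This is (3), and Theorem 1 applies. ∎

### Proof of Theorem B

For vectors $a_s$ and matrices $b_s$, put

$$
Z(\theta)(a_s,b_s)_s=\big(i\,\theta_s'\cdot a_s-\theta_s''\cdot b_s\theta_s''\big)_s,
\qquad
C(x)\lambda=\Big(\sum_\alpha a_{s\alpha}(x)\lambda_\alpha,\ \sum_\alpha b_{s\alpha}(x)\lambda_\alpha\Big)_s.
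$$

Then (2) reads $Z(\theta)C(x)\lambda=0$. Let $M_0=Z\circ\pi$, and let $M(\xi)=M_0(\zeta)$, where $\zeta=2\pi\xi$ is the angular frequency. Both symbols are bounded, and $\mathcal K(M)=\mathcal K(M_0)$ because dilations preserve infinite measure. Since $Z$ is a polynomial, $\eta(M_0)=Z(\eta(\pi))$. So Lemma 3 gives (4).

To check (3), fix $s$ and $\varphi$, and let $(a,b)$ be the $s$-th component of $CU_r$. The sequence $L_su_r$ is precompact in $H^{-1}_{\rm loc}$ and converges to $L_su$ in distributions. Hence $\varphi L_sU_r\to0$ in $H^{-1}(\mathbb R^n)$. The Leibniz rule gives

$$
L_s(\varphi U_r)=\varphi L_sU_r+g_r+\operatorname{div}h_r,
\qquad g_r=a\cdot\nabla\varphi-\sum_{k,l}b_{kl}\,\partial_k\partial_l\varphi,
\quad h_r=2b\nabla\varphi.
$$

The sequences $g_r$ and $h_r$ are bounded in $L^2$. The matrix $b$ is symmetric and annihilates $X_s$, so

$$
\zeta\cdot\widehat{\varphi b}\,\zeta=\zeta''\cdot\widehat{\varphi b}\,\zeta'',
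\qquad \zeta\cdot\hat h_r=\zeta''\cdot\hat h_r.
$$

Taking Fourier transforms in the Leibniz formula and dividing by $\rho_s(\zeta)$, we obtain

$$
\big(M\,\widehat{\varphi CU_r}\big)_s
=\frac{\widehat{\varphi L_sU_r}}{\rho_s(\zeta)}+\frac{\hat g_r+i\,\zeta''\cdot\hat h_r}{\rho_s(\zeta)}.
\tag{6}
$$

Let $R\ge1$. On $\{|\zeta|\ge R\}$ we have $\rho_s\ge|\zeta|/2$ and $|\zeta''|\le\rho_s^{1/2}$. On this set, the first term on the right of (6) therefore tends to $0$ in $L^2$, and the second has norm $O(R^{-1/2})$ uniformly in $r$.

On $\{|\zeta|<R\}$, the left side of (6) tends to $0$ pointwise and boundedly, because $\varphi CU_r\rightharpoonup0$ in $L^2$ with supports in a fixed compact set. So it tends to $0$ in $L^2$ there.

Letting $r\to\infty$ and then $R\to\infty$ gives (3), and Theorem 1 applies. ∎

## 4. Complements

The proofs of the main theorems are now complete. We record three further consequences of the method.

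**A version of Theorem B without characters.** Let $\Theta$ be the set of limits of $\pi(\zeta)$ along sequences with $|\zeta|\to\infty$. Sets of infinite measure are unbounded and the map $\pi$ is bounded, so $\mathcal K(M_0)\subset Z(\Theta)$. Thus *Theorem B also holds with $\theta$ in (2) ranging over $\Theta$*. The proof of this version uses neither Lemma 3 nor the algebra $A$.

**Panov's example.** Let $n=N=3$. Suppose that

$$
i(\partial_3u_{r,2}-\partial_2u_{r,3})+\partial_1^2u_{r,1}
$$

and its two cyclic permutations are precompact in $H^{-1}_{\rm loc}$. Theorem 4.3 of [P14] states that $u_{r,k}\overline{u_{r,l}}\rightharpoonup u_k\overline{u_l}$ for $k\ne l$. The proof there uses a six-step structure theorem for the projections of $\mathcal S$ (Proposition 2.1). With $\Theta$, that theorem is not needed.

Let $\lambda$ satisfy (2) for some $\theta\in\Theta$, obtained along a sequence $\zeta\to\infty$. After passing to a subsequence and permuting cyclically, we may assume that $\zeta_1$ is the coordinate of largest modulus. The first equation then gives $\lambda_1=0$. The other two give

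$$
\zeta_1\lambda_3+\zeta_2^2\lambda_2=o(|\zeta_1|+\zeta_2^2),\qquad
-\zeta_1\lambda_2+\zeta_3^2\lambda_3=o(|\zeta_1|+\zeta_3^2).
$$

If $\lambda_2\lambda_3\ne0$, it follows that $\zeta_2^2/\zeta_1\to-\lambda_3/\lambda_2$ and $\zeta_3^2/\zeta_1\to\lambda_2/\lambda_3$. Then $(\zeta_2\zeta_3/\zeta_1)^2\to-1$, which is impossible. So $\lambda$ has at most one nonzero component. Now apply (LSC) to $\pm\operatorname{Re}(\lambda_k\bar\lambda_l)$ and $\pm\operatorname{Im}(\lambda_k\bar\lambda_l)$.

**Condition (4) is strictly weaker than Panov's, even for symbols in $A$.** Take $N=1$ and the single constraint $p(D)$ with $p=1-\mathbf 1_F$, where $F$ is an unbounded open set of finite measure. For $\Phi\in C_c(\mathbb R^n)$, the operators $\Phi\,\mathbf 1_F(D)$ and $\mathbf 1_F(D)\,\Phi$ are Hilbert–Schmidt, so $p\in A$. Since $p\mathbf 1_F=0$ and $\mathbf 1_F\notin A_0$, the class of $p$ is not invertible, and some character annihilates it. Theorem A therefore requires $q\ge0$ on all of $\mathbb C$. In contrast, $\mathcal K(p)=\{1\}$, so (4) holds for every $q$.

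## Appendix: the statements of Theorems A and B are well defined

This is the standard commutation lemma argument; compare [T90, Lemma 1.7]. Let $p$ be bounded and measurable, and suppose that for every $R$,

$$
\sup_{|h|\le R}|p(\xi+h)-p(\xi)|\to0\qquad\text{as }|\xi|\to\infty.
\tag{7}
$$

We claim that $p\in A$. By uniform approximation, it suffices to consider $\Phi$ with $\hat\Phi\in C_c^\infty$. On the Fourier side, $[p(D),\Phi]$ has kernel $(p(\xi)-p(\tau))\hat\Phi(\xi-\tau)$. The part with $|\xi|\le t$ is bounded and compactly supported, hence Hilbert–Schmidt. By (7) and Young's inequality, the remaining part has operator norm tending to $0$ as $t\to\infty$. This proves the claim.

Every element of $A_0$ has a representative tending to $0$ at infinity, and this satisfies (7). Under a bounded shift of a large $\zeta$, the vectors $\zeta'$ and $\zeta''$ change by $O(1)$, and $\rho_s$ changes by $O(1+|\zeta''|)=O(\rho_s^{1/2})$. Hence $\pi_s$ changes by $O(\rho_s^{-1/2})$, so its components also satisfy (7).
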